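\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\Ld}{\mathcal{L}^{d}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\mbar}{\overline{\mathbf{m}}}
\newcommand{\Hyp}[1]{\textup{($\mathrm{H}_{#1}$)}}
\newcommand{\Hstar}{\textup{($\mathrm{H}_{5}^{*}$)}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Functionals on piecewise rigid functions: A short proof]{Functionals on piecewise rigid functions:\\ A short proof of integral representation and $\Gamma$-convergence}
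\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Friedrich and Solombrino on integral representation and $\Gamma$-convergence of interfacial energies defined on \emph{piecewise rigid functions}. The rigid motions of a convergent sequence are rounded to those of its limit, after which two functions can be joined by a single cut. The argument uses no parametrization of the admissible matrices and no truncation. It also shows that the $\Gamma$-limit is always an integral functional of the same type, in every dimension and without the hypothesis on convergence of minima required in the original theorem.
\end{abstract}

\maketitle

\section{Introduction}

Immiscible fluids, polycrystals, segmented images, and fragmented solids are all described by energies concentrated on the interfaces of a partition. The variational study of such energies goes back to {\sc Almgren} \cite{Almgren}. For functions with finitely many values, {\sc Ambrosio and Braides} \cite{AB1,AB2} established integral representation, $\Gamma$-compactness, and criteria for lower semicontinuity. Their representation theorem was extended in \cite{BCP} to piecewise constant functions with arbitrary values, and in \cite{BFLM} to energies without continuity in the space variable.

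The fragments of a solid can rotate as well as translate. This leads to the space $PR_L(\Omega)$ of \emph{piecewise rigid functions}
\[
u(x)=\sum\nolimits_{j\in\N}(Q_jx+b_j)\chi_{P_j}(x),
\]
where $(P_j)_j$ is a Caccioppoli partition of $\Omega\subset\R^d$ and the matrices $Q_j$ belong to a set $L$ without rank-one connections. For $L=SO(d)$ and $L=\R^{d\times d}_{\rm skew}$, these are the states of a brittle body with no elastic energy, as shown by {\sc Chambolle, Giacomini, and Ponsiglione} \cite{CGP}.

{\sc Friedrich and Solombrino} \cite{FS} proved two theorems on this space. The first states that a local, lower semicontinuous functional which is a measure comparable to $\Hd$ on the jump set, and is uniformly continuous in the jump height, has the form
\begin{equation}\label{eq:intro}
\F(u,B)=\int_{J_u\cap B}f(x,[u](x),\nu_u(x))\,{\rm d}\Hd(x),
\end{equation}
with $f$ given by a cell formula. The second gives compactness for $\Gamma$-convergence, and represents the limit in the form \eqref{eq:intro} provided that the minima of certain Dirichlet problems converge.

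Most of the work in \cite{FS} goes into two tools. One is a \emph{fundamental estimate} for joining two functions. It is obtained by parametrizing $L$, interpolating the parameters on large components, restoring piecewise rigidity by the coarea formula in $BV$, and treating small components and boundary values by further constructions. The other is a truncation, which yields the convergence of minima for $d=2,3$ and the two sets $L$ above, under a monotonicity assumption on the energies. The later papers \cite{FPS} on lower semicontinuity and \cite{DF} on stochastic homogenization build on these tools.

In this paper we prove both theorems without either construction. The second one comes out in a stronger form, since no convergence of minima has to be assumed. Thus the final result \cite[Theorem 7.6]{FS} holds for all $d\ge2$ and all $L$, without the monotonicity assumption.

The proof is based on one operation. Given any map $T$ from the set of rigid motions to itself, we \emph{relabel} $u=\sum_jq_j\chi_{P_j}$ to $Tu=\sum_jT(q_j)\chi_{P_j}$. This creates no new interface. If $T$ is uniformly close to a translation, the energy can therefore increase only by a factor close to one. We call this property \Hstar. Relabeling is used three times.

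First, if $u_n\to u$ in measure with bounded jump sets, we round the motions of $u_n$ which are close to one of $q_1,\dots,q_N$ to that motion. At vanishing cost, this gives a sequence which \emph{equals} $u$ outside sets of vanishing volume. Two such sequences are joined by cutting along a level set of a distance function. Second, near a jump point we relabel the two motions of $u$ into those of the datum in the cell formula, and the same cut identifies the density $f$. Third, the volume of $\{u_n\ne u\}$ does not increase under any relabeling, however discontinuous. Hence \Hstar{} passes to $\Gamma$-limits. As \Hstar{} is all the continuity that our proof of the representation needs, the $\Gamma$-limit is an integral functional.

The frame of the argument is the same as in \cite{FS}, namely the global method for relaxation \cite{BFLM,BFM} and the localization method for $\Gamma$-convergence \cite{DM}. Cutting along a level set is the classical comparison argument for sets of finite perimeter; for joining lemmas on finite partitions see \cite[Lemma 4.4]{AB1} and \cite[Lemma 5.15]{AFP}. Particular relabelings already occur in \cite{FS}. In the proof of Lemma 4.5 there, motions are replaced by nearby motions of the boundary datum once the interpolation has been carried out, and in the proof of Theorem 2.3 one component is translated to compare two cell problems. A continuity condition in multiplicative form, for densities, is used in \cite{CDSZ}. Our contribution is to round towards the limit \emph{before} joining, which makes interpolation unnecessary, and to single out \Hstar{} as the property which is stable under $\Gamma$-convergence. No result of \cite{FS} is used.

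Section \ref{sec:main} contains the setting and the two theorems. Section \ref{sec:prelim} recalls standard facts on partitions and introduces relabeling. Cutting and rounding are treated in Section \ref{sec:fund}, and the theorems are proved in Sections \ref{sec:rep} and \ref{sec:gamma}. Section \ref{sec:example}, which is not needed for the proofs, shows that the convergence of minima assumed in \cite{FS} can fail.

\section{The setting and main results}\label{sec:main}

\textbf{Notation:} We fix $d\ge2$ and a bounded open set $\Omega\subset\R^d$ with Lipschitz boundary. Its open and Borel subsets form the families $\mathcal A(\Omega)$ and $\mathcal B(\Omega)$, and $A'\subset\subset A$ means $\overline{A'}\subset A$. Balls $B_\eps(x)$ are open, $\omega_{d-1}$ is the volume of the unit ball of $\R^{d-1}$, and $H^\pm(x,\nu)=\{y:\pm\langle y-x,\nu\rangle>0\}$. For a measurable set $E$, we write $E^1$ for the set of points where $E$ has Lebesgue density one, and $\partial^*E$ for the set of points where it has neither density one nor density zero. Functions which agree $\Ld$-a.e.\ are identified.

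\textbf{Jump set:} A point $x\in\Omega$ belongs to the jump set $J_u$ of a measurable function $u:\Omega\to\R^d$ if there are $u^+(x)\ne u^-(x)$ in $\R^d$ and $\nu_u(x)\in S^{d-1}$ such that the two sets $\{|u-u^\pm(x)|>\eta\}\cap H^\pm(x,\nu_u(x))$ have density zero at $x$ for every $\eta>0$. We put $[u]=u^+-u^-$. The pair $([u],\nu_u)$ is determined up to a common sign.

\textbf{Set of rigid matrices:} We fix a nonempty set $L\subset\R^{d\times d}$ and assume only that
\begin{equation}\label{eq:rank}
{\rm rank}(Q_1-Q_2)\ge2\qquad\text{whenever }Q_1,Q_2\in L,\ Q_1\ne Q_2.
\end{equation}
The maps $q(x)=Qx+b$ with $Q\in L$ and $b\in\R^d$ are called \emph{rigid motions}, and $\mathcal R$ denotes the set of all of them. On affine maps we use the norm $\|q\|=\sup_\Omega|q|$.

\textbf{Piecewise rigid functions:} A countable measurable partition $(P_j)_j$ of $\Omega$ is a \emph{Caccioppoli partition} if $\sum_j\Hd(\partial^*P_j)<\infty$. Empty components are allowed. We set
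\[
PR(\Omega)=PR_L(\Omega):=\Big\{\sum\nolimits_{j\in\N}q_j\chi_{P_j}:\ q_j\in\mathcal R,\ (P_j)_j\text{ a Caccioppoli partition of }\Omega\Big\}.
\]

\textbf{Functionals:} The hypotheses on $\F:PR(\Omega)\times\mathcal B(\Omega)\to[0,\infty)$ are those of \cite{FS}. They involve constants $0<\alpha\le\beta$ and a nondecreasing function $\sigma:[0,\infty)\to[0,\beta]$ with $\sigma(0)=\lim_{t\to0}\sigma(t)=0$. Replacing $\sigma(t)$ by its mean over $[t,2t]$, we may and do assume that $\sigma$ is continuous. For all $u,v\in PR(\Omega)$, $A\in\mathcal A(\Omega)$, and $B\in\mathcal B(\Omega)$:
\begin{itemize}
\item[\Hyp1] $\F(u,\cdot)$ is a Borel measure;
\item[\Hyp2] $\F(\cdot,A)$ is lower semicontinuous under convergence in measure on $\Omega$;
\item[\Hyp3] $\F(u,A)=\F(v,A)$ if $u=v$ a.e.\ in $A$;
\item[\Hyp4] $\alpha\Hd(J_u\cap B)\le\F(u,B)\le\beta\Hd(J_u\cap B)$;
\item[\Hyp5] if $B\subset J_u\cap J_v$, with orientations chosen so that $\nu_u=\nu_v$, then
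\[
|\F(u,B)-\F(v,B)|\le\int_B\sigma(|[u]-[v]|)\,{\rm d}\Hd.
\]
\end{itemize}
By \Hyp1, \Hyp3, and outer regularity, if $u=v$ a.e.\ in an open set $A$, then $\F(u,\cdot)$ and $\F(v,\cdot)$ agree on all Borel subsets of $A$. We refer to this as \emph{locality}.

\textbf{Main results:} For $u\in PR(\Omega)$ and $A\in\mathcal A(\Omega)$ let
\[
\m_\F(u,A)=\inf\{\F(v,A):\ v\in PR(\Omega),\ v=u\text{ near }\partial A\}.
\]
We fix any $Q_0\in L$ and define, for $x_0\in\Omega$, $\xi\in\R^d$, and $\nu\in S^{d-1}$,
\begin{equation}\label{eq:datum}
u_{x_0,\xi,\nu}(x)=Q_0x+\xi\,\chi_{H^+(x_0,\nu)}(x).
\end{equation}

\begin{theorem}[Integral representation]\label{th:rep}
If $\F$ satisfies \Hyp1--\Hyp5, then
\begin{equation}\label{eq:rep}
\F(u,B)=\int_{J_u\cap B}f(x,[u](x),\nu_u(x))\,{\rm d}\Hd(x)
\end{equation}
for every $u\in PR(\Omega)$ and $B\in\mathcal B(\Omega)$, where
\begin{equation}\label{eq:cell}
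f(x_0,\xi,\nu)=\limsup_{\eps\to0}\frac{\m_\F(u_{x_0,\xi,\nu},B_\eps(x_0))}{\omega_{d-1}\eps^{d-1}}.
\end{equation}
The function $f$ does not depend on the choice of $Q_0$.
\end{theorem}

\begin{theorem}[$\Gamma$-convergence]\label{th:gamma}
Let $(\F_n)_n$ satisfy \Hyp1 and \Hyp3--\Hyp5 with $\alpha,\beta,\sigma$ independent of $n$. Then there is a functional $\F:PR(\Omega)\times\mathcal B(\Omega)\to[0,\infty)$ such that, along a subsequence,
\[
\F(\cdot,A)=\Gamma\text{-}\lim_{n\to\infty}\F_n(\cdot,A)\qquad\text{for every }A\in\mathcal A(\Omega),
\]
the $\Gamma$-limit being taken for convergence in measure on $A$. The functional $\F$ satisfies \Hyp1--\Hyp5, with the same $\alpha,\beta$ and the modulus $\min\{\beta,\alpha^{-1}\beta\sigma\}$, and is represented by \eqref{eq:rep}--\eqref{eq:cell}.
\end{theorem}

\begin{remark}[Comparison with \cite{FS}]
(i) These statements contain Theorems 2.2, 2.3, and 7.6 of \cite{FS}. There, $L$ is also assumed to be closed and to have a locally bi-Lipschitz parametrization. Moreover, \Hyp5 and the representation of the $\Gamma$-limit are obtained under the hypothesis that
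\begin{equation}\label{eq:minima}
\limsup_{n\to\infty}\m_{\F_n}(u,B_\eps(x_0))\le\m_\F(u,B_\eps(x_0))\le\sup_{0<\eps'<\eps}\liminf_{n\to\infty}\m_{\F_n}(u,B_{\eps'}(x_0))
\end{equation}
for all $u$ and all balls in $\Omega$. We neither use \eqref{eq:minima} nor reprove the sufficient conditions for it given in \cite{FS}.

(ii) In \cite{FS} the datum \eqref{eq:datum} is written with $Q_0=0$. This is one of our choices if $0\in L$. If $0\notin L$, a linear term is needed for the datum to lie in $PR(\Omega)$; compare \cite{DF}. We place $\xi$ on the side into which $\nu$ points, so that the jump is $\xi$. The sides are interchanged in the printed formula \cite[(2.5)]{FS}, but the blow-up in \cite[Lemma 3.5]{FS} uses the present convention.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{Caccioppoli partitions}

If $\Hd(\partial^*E)<\infty$, then $\partial^*E$ is countably $\Hd$-rectifiable and $\Hd(\partial^*E\cap A)$ is the perimeter of $E$ in the open set $A$. The perimeter is countably subadditive in $E$ and lower semicontinuous under convergence in measure on $A$; see \cite[Sections 3.3, 3.5]{AFP}. We also need the following two standard results, for which we refer to \cite[Theorems 3.59, 3.61, 4.17]{AFP} and \cite[Theorem 4.19, Remark 4.20]{AFP}, respectively.

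\begin{theorem}[Local structure]\label{th:structure}
Let $(P_j)_j$ be a Caccioppoli partition of $\Omega$. Then $\Hd$-a.e.\ $x\in\Omega$ lies either in some $(P_j)^1$ or in some $\partial^*P_i\cap\partial^*P_j$ with $i\ne j$. At $\Hd$-a.e.\ point $x$ of the second kind there is $\nu\in S^{d-1}$ such that $P_i\triangle H^+(x,\nu)$ and $P_j\triangle H^-(x,\nu)$ have density zero at $x$.
\end{theorem}

\begin{theorem}[Compactness]\label{th:compact}
For $n\in\N$, let $(P_{k,n})_k$ be a Caccioppoli partition of a ball $C$, numbered so that $\Ld(P_{k,n})$ is nonincreasing in $k$. If $\sup_n\sum_k\Hd(\partial^*P_{k,n}\cap C)<\infty$, there are a subsequence and a Caccioppoli partition $(P'_k)_k$ of $C$ such that $\chi_{P_{k,n}}\to\chi_{P'_k}$ in $L^1(C)$ for every $k$.
\end{theorem}

\subsection{Properties of piecewise rigid functions}

We always write $u=\sum_jq_j\chi_{P_j}$ with \emph{pairwise distinct} motions $q_j$, which is achieved by merging components. The \emph{label} of $u$ is the map $\hat u:\Omega\to\mathcal R$ equal to $q_j$ on $P_j$. By \eqref{eq:rank}, two distinct rigid motions agree only on an $\Hd$-null set. Consequently,
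\begin{equation}\label{eq:labels}
\hat u=\hat v\quad\text{a.e.\ on }\{u=v\}\qquad\text{for all }u,v\in PR(\Omega).
\end{equation}
For the same reason, Theorem \ref{th:structure} shows that $J_u$ is, up to an $\Hd$-null set, the disjoint union of the interfaces $\Omega\cap\partial^*P_i\cap\partial^*P_j$, $i<j$, with traces $q_i(x)$ and $q_j(x)$. In particular,
\begin{equation}\label{eq:jump}
2\Hd(J_u\cap A)=\sum\nolimits_j\Hd(\partial^*P_j\cap A)\qquad\text{for all }A\in\mathcal A(\Omega).
\end{equation}

We call $x_0\in J_u$ a \emph{regular jump point} if there are $q^+,q^-\in\mathcal R$ such that the two sets $\{u\ne q^\pm\}\cap H^\pm(x_0,\nu_u(x_0))$ have density zero at $x_0$, and
\begin{equation}\label{eq:density}
\lim_{\eps\to0}\frac{\Hd(J_u\cap B_\eps(x_0))}{\omega_{d-1}\eps^{d-1}}=1.
\end{equation}
Then $u^\pm(x_0)=q^\pm(x_0)$, so $q^+\ne q^-$. By Theorem \ref{th:structure} and the rectifiability of $J_u$ (see \cite[Theorem 2.63]{AFP}), $\Hd$-a.e.\ point of $J_u$ is regular.

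Finally, $PR(\Omega)$ is closed under cutting and pasting:
\begin{equation}\label{eq:paste}
u\chi_E+v\chi_{\Omega\setminus E}\in PR(\Omega)\qquad\text{if }u,v\in PR(\Omega),\ E\subset\Omega,\ \Hd(\partial^*E)<\infty.
\end{equation}
Indeed, for any Caccioppoli partition $(P_j)_j$, both $\partial^*(P_j\cap E)$ and $\partial^*(P_j\setminus E)$ lie in $\partial^*P_j\cup(\partial^*E\cap(P_j)^1)$, and the sets $(P_j)^1$ are disjoint. It follows that, for a ball $C\subset\subset\Omega$, the competitors for $\m_\F(u,C)$ may be taken equal to $u$ outside a compact subset of $C$. We always do so.

\subsection{Relabeling}

For an arbitrary map $T:\mathcal R\to\mathcal R$ and $u=\sum_jq_j\chi_{P_j}\in PR(\Omega)$, we define
\[
Tu:=\sum\nolimits_j(Tq_j)\chi_{P_j}\in PR(\Omega).
\]
By \eqref{eq:labels}, this is well defined and
\begin{equation}\label{eq:contraction}
\{Tu\ne Tv\}\subset\{u\ne v\}\qquad\text{up to an $\Ld$-null set}.
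\end{equation}
The extent to which $T$ can change jump heights in $A\in\mathcal A(\Omega)$ is measured by
\[
\osc(T,A):=\sup\big\{|(Tq-q)(x)-(Tq'-q')(x)|:\ x\in A,\ q,q'\in\mathcal R\big\}.
\]
We introduce the following condition on $\F$:
\begin{itemize}
\item[\Hstar] for all $u\in PR(\Omega)$, $A\in\mathcal A(\Omega)$, and $T:\mathcal R\to\mathcal R$ with $\osc(T,A)<\infty$,
\[
\F(Tu,A)\le\big(1+\alpha^{-1}\sigma(\osc(T,A))\big)\F(u,A).
\]
\end{itemize}

\begin{lemma}[Cost of relabeling]\label{lem:relabel}
Conditions \Hyp1, \Hyp4, and \Hyp5 imply \Hstar.
\end{lemma}

\begin{proof}
Up to $\Hd$-null sets, $J_{Tu}$ is contained in the interfaces of $u$, and hence in $J_u$. On the interface between $P_i$ and $P_j$ we have $[Tu]-[u]=\pm((Tq_i-q_i)-(Tq_j-q_j))$. With $S=J_{Tu}\cap J_u\cap A$, conditions \Hyp4 and \Hyp5 therefore give
\[
\F(Tu,A)=\F(Tu,S)\le\F(u,S)+\sigma(\osc(T,A))\,\Hd(S).
\]
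It remains to note that $\alpha\Hd(S)\le\F(u,S)\le\F(u,A)$.
\end{proof}

\section{Fundamental estimate for $PR(\Omega)$}\label{sec:fund}

\subsection{Cutting and rounding}

The first lemma joins two functions at a cost proportional to the volume of the set where they differ. The second makes this volume small along convergent sequences.

\begin{lemma}[Fundamental estimate]\label{lem:cut}
Let $\F$ satisfy \Hyp1, \Hyp3, and \Hyp4. Let $A',A,B\in\mathcal A(\Omega)$ with $\emptyset\ne A'\subset\subset A$, and put $\rho=\dist(A',\R^d\setminus A)$. For all $u,v\in PR(\Omega)$ there is an open set $E$ with $A'\subset E\subset\subset A$ such that $w=u\chi_E+v\chi_{\Omega\setminus E}$ belongs to $PR(\Omega)$ and
\[
\F(w,A'\cup B)\le\F(u,A)+\F(v,B\setminus A')+\frac\beta\rho\,\Ld\big(\{u\ne v\}\cap(A\setminus A')\cap B\big).
\]
\end{lemma}

\begin{lemma}[Rounding]\label{lem:round}
Let $A\in\mathcal A(\Omega)$ and $u_n,u\in PR(\Omega)$. Suppose that $u_n\to u$ in measure on $A$ and $\sup_n\Hd(J_{u_n}\cap A)<\infty$. Then there are maps $T_n:\mathcal R\to\mathcal R$ such that
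\[
\osc(T_n,\Omega)\to0\qquad\text{and}\qquad\Ld(\{T_nu_n\ne u\}\cap A)\to0.
\]
\end{lemma}

\begin{remark}[Boundary data]
The function $w$ in Lemma \ref{lem:cut} takes the boundary values of $v$ exactly. As shown in \cite[Remark 4.4]{FS}, this cannot be achieved for arbitrary pairs $u,v$ with an error controlled by a distance for convergence in measure. We never need such an estimate, because we only join approximations of one fixed function.
\end{remark}

\subsection{Proofs of Lemmas \ref{lem:cut} and \ref{lem:round}}

\begin{proof}[Proof of Lemma \ref{lem:cut}]
Let $Z$ be the union of $J_u$ and the set of points of $\Omega$ at which $\{u\ne v\}$ does not have density zero. By Lebesgue's density theorem, $\Ld(Z\setminus\{u\ne v\})=0$. The function $g=\dist(\cdot,A')$ is $1$-Lipschitz and $\{0<g<\rho\}\subset A\setminus A'$. Thus the coarea formula gives
\[
\int_0^\rho\Hd(S\cap\{g=t\})\,{\rm d}t\le\Ld(S\cap(A\setminus A'))
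\]
for every Borel set $S\subset\R^d$. Taking $S=\R^d$ and $S=Z\cap B$, we find $t\in(0,\rho)$ with $\Hd(\{g=t\})<\infty$ and
\begin{equation}\label{eq:level}
\Hd(Z\cap B\cap\{g=t\})\le\rho^{-1}\Ld\big(\{u\ne v\}\cap(A\setminus A')\cap B\big).
\end{equation}
Let $E=\{g<t\}$. Then $w\in PR(\Omega)$ by \eqref{eq:paste}. At a point of $\Omega\setminus Z$, the function $u$ does not jump and $\{w\ne u\}\subset\{u\ne v\}$ has density zero, so $w$ does not jump either. Hence $J_w\subset Z$. Since $A'\subset E$, locality and \Hyp4 yield
\[
\F(w,A'\cup B)\le\F(u,E)+\F(v,B\cap\{g>t\})+\beta\Hd(Z\cap B\cap\{g=t\}),
\]
and \eqref{eq:level} gives the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:round}]
Write $u=\sum_jq_j\chi_{P_j}$.

\emph{Step 1 (Convergence of the labels):} We claim that $\|\hat u_n-\hat u\|\to0$ in measure on $A$. (The argument is a variant of the one for \cite[Lemma 3.3]{FS}.) It suffices to fix a ball $C\subset A$ and to show that every subsequence has a further subsequence along which $\hat u_n\to\hat u$ a.e.\ in $C$.

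Write $u_n=\sum_kq_{k,n}\chi_{P_{k,n}}$ on $C$, with the sets $P_{k,n}\subset C$ ordered by decreasing volume. By \eqref{eq:jump} and Theorem \ref{th:compact}, we may assume that $\chi_{P_{k,n}}\to\chi_{P'_k}$ a.e.\ for every $k$, where $(P'_k)_k$ is a partition of $C$. We may also assume that $u_n\to u$ a.e.\ in $C$. Consider $j,k$ with $\Ld(P_j\cap P'_k)>0$. Almost every $x\in P_j\cap P'_k$ lies in $P_{k,n}$ for all large $n$, so that
\[
q_{k,n}(x)=u_n(x)\to u(x)=q_j(x).
\]
A set of positive measure contains $d+1$ affinely independent points, and therefore $\|q_{k,n}-q_j\|\to0$. This means that $\hat u_n\to\hat u$ a.e.\ on $P_j\cap P'_k$. As these sets cover almost all of $C$, the claim follows.

\emph{Step 2 (Definition of $T_n$):} For $N\in\N$ choose $0<r_N<1/N$ so small that the balls $\{q\in\mathcal R:\|q-q_j\|<r_N\}$, $j\le N$, are disjoint. Let $T^{(N)}$ send each of these balls to its center and fix all other motions. Then $\osc(T^{(N)},\Omega)\le2/N$ and
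\[
\Ld(\{T^{(N)}u_n\ne u\}\cap A)\le\Ld(\{\|\hat u_n-\hat u\|\ge r_N\}\cap A)+\sum\nolimits_{j>N}\Ld(P_j).
\]
By Step 1, the first term on the right tends to zero as $n\to\infty$ for each fixed $N$. We conclude by taking $T_n=T^{(N(n))}$ with $N(n)\to\infty$ sufficiently slowly.
\end{proof}

\section{Integral representation in $PR(\Omega)$}\label{sec:rep}

By Lemma \ref{lem:relabel}, Theorem \ref{th:rep} is a consequence of the following statement, which will also apply to $\Gamma$-limits.

\begin{proposition}\label{prop:rep}
Let $\F$ satisfy \Hyp1--\Hyp4 and \Hstar. Then the conclusions of Theorem \ref{th:rep} hold, and $\F$ satisfies \Hyp5 with the modulus $\min\{\beta,\alpha^{-1}\beta\sigma\}$.
\end{proposition}

\subsection{Proof of Proposition \ref{prop:rep}}

Throughout this section $\F$ is as in the proposition. We set
\[
\mbar(u,x_0):=\limsup_{\eps\to0}\frac{\m_\F(u,B_\eps(x_0))}{\omega_{d-1}\eps^{d-1}}.
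\]
Since $u$ is itself a competitor, $\mbar(u,x_0)\le\beta$ at regular jump points. We rely on two lemmas, proved in the next subsection. The first is the basic lemma of the global method \cite{BFLM,BFM}.

\begin{lemma}[Asymptotic minimality]\label{lem:global}
Let $u\in PR(\Omega)$. For $\Hd$-a.e.\ $x_0\in J_u$,
\[
\lim_{\eps\to0}\frac{\m_\F(u,B_\eps(x_0))}{\F(u,B_\eps(x_0))}=1.
\]
\end{lemma}

\begin{lemma}[Comparison of Dirichlet problems]\label{lem:compare}
Let $x_0$ be a regular jump point of both $u$ and $v$, with $\nu_u(x_0)=\nu_v(x_0)$. Then
\[
\mbar(v,x_0)\le\big(1+\alpha^{-1}\sigma(|[u](x_0)-[v](x_0)|)\big)\,\mbar(u,x_0).
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:rep}]
For $\xi\ne0$, the point $x_0$ is a regular jump point of $u_{x_0,\xi,\nu}$ with jump $\xi$ and normal $\nu$, and $f(x_0,\xi,\nu)=\mbar(u_{x_0,\xi,\nu},x_0)$. Applying Lemma \ref{lem:compare} in both directions and using $\sigma(0)=0$, we get
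\begin{equation}\label{eq:identify}
\mbar(u,x_0)=f(x_0,[u](x_0),\nu_u(x_0))
\end{equation}
at every regular jump point of every $u\in PR(\Omega)$, for either orientation. In particular, $f$ does not depend on $Q_0$. (For $\xi=0$ it vanishes.)

By \Hyp1 and \Hyp4, $\F(u,\cdot)$ has a density with respect to $\Hd\lfloor_{J_u}$. By the Besicovitch differentiation theorem and \eqref{eq:density}, this density equals $\lim_{\eps\to0}\F(u,B_\eps(x_0))/(\omega_{d-1}\eps^{d-1})$ at $\Hd$-a.e.\ $x_0\in J_u$. By Lemma \ref{lem:global} it equals $\mbar(u,x_0)$, and \eqref{eq:identify} gives \eqref{eq:rep}.

Finally, Lemma \ref{lem:compare} and $0\le f\le\beta$ imply
\[
|f(x_0,\xi,\nu)-f(x_0,\xi',\nu)|\le\min\{\beta,\alpha^{-1}\beta\sigma(|\xi-\xi'|)\}\qquad\text{for }\xi,\xi'\ne0.
\]
Together with \eqref{eq:rep}, this is \Hyp5.
\end{proof}

\subsection{Proofs of Lemmas \ref{lem:global} and \ref{lem:compare}}

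We use the Vitali--Besicovitch theorem in the following form \cite[Theorem 2.8]{Mattila}. Let $\mu$ be a Radon measure and let $G\subset\R^d$ be any set, each point of which is the center of arbitrarily small closed balls from a given family. Then countably many disjoint balls of the family cover $\mu$-almost all of $G$.

\begin{proof}[Proof of Lemma \ref{lem:global}]
Let $\mu=\F(u,\cdot)$. The quotient in the statement is at most one, and it is defined at regular jump points by \Hyp4. Fix $t\in(0,1)$, and let $G$ be the set of points of $J_u$ which are centers of arbitrarily small balls $C\subset\subset\Omega$ with
\begin{equation}\label{eq:bad}
\m_\F(u,C)<t\mu(C).
\end{equation}
By \Hyp4 it suffices to show that the outer $\mu$-measure $a$ of $G$ is zero. A competitor which verifies \eqref{eq:bad} still does so if the radius is slightly decreased. We may therefore restrict to balls with $\mu(\partial C)=0$.

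Given $k\in\N$, choose an open set $U$ with $J_u\subset U\subset\Omega$ and $\Ld(U)<1/k$. The covering theorem provides finitely many balls $C_i\subset\subset U$ which have disjoint closures, satisfy \eqref{eq:bad}, and have $\sum_i\mu(C_i)\ge a/2$. In each $C_i$ we replace $u$ by a competitor with energy less than $t\mu(C_i)$. By \eqref{eq:paste} and locality, the resulting function $w_k\in PR(\Omega)$ satisfies
\[
\F(w_k,\Omega)\le\F(u,\Omega)-(1-t)a/2.
\]
Since $\Ld(\{w_k\ne u\})<1/k$, we have $w_k\to u$ in measure, and \Hyp2 forces $a=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:compare}]
We write $B_\eps=B_\eps(x_0)$ and $\delta=|[u](x_0)-[v](x_0)|$.

\emph{Step 1 (Relabeling):} Let $q^\pm$ and $p^\pm$ be the motions of $u$ and $v$ on the two sides of $x_0$, and let $c=p^-(x_0)-q^-(x_0)$. Define
\[
Tq^+=p^+,\qquad Tq^-=p^-,\qquad Tq=q+c\quad\text{for all other }q\in\mathcal R.
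\]
Each difference $Tq-q$ is one of the three affine maps $c$, $p^--q^-$, and $p^+-q^+$. Their values at $x_0$ are $c$, $c$, and $c+[v](x_0)-[u](x_0)$. Hence, as $\eps\to0$,
\[
\kappa_\eps:=1+\alpha^{-1}\sigma(\osc(T,B_\eps))\ \to\ \kappa:=1+\alpha^{-1}\sigma(\delta).
\]
Moreover, $\{Tu\ne v\}$ has density zero at $x_0$, by the definition of regular jump points.

\emph{Step 2 (Cutting):} Fix $\theta\in(0,1)$, let $\eps$ be small, and put $S_\eps=B_\eps\setminus B_{\theta\eps}$. Let $z$ be a competitor for $\m_\F(u,B_{\theta\eps})$. By \Hstar{} and locality,
\[
\F(Tz,B_\eps)\le\kappa_\eps\F(z,B_\eps)=\kappa_\eps\big(\F(z,B_{\theta\eps})+\F(u,S_\eps)\big).
\]
By \eqref{eq:contraction}, $Tz=Tu$ a.e.\ on $S_\eps$. Lemma \ref{lem:cut}, applied to $Tz$ and $v$ with $A'=B_{\theta\eps}$ and $A=B=B_\eps$, produces a competitor for $\m_\F(v,B_\eps)$. Taking the infimum over $z$, we obtain
\[
\m_\F(v,B_\eps)\le\kappa_\eps\big(\m_\F(u,B_{\theta\eps})+\F(u,S_\eps)\big)+\F(v,S_\eps)+\frac{\beta\,\Ld(\{Tu\ne v\}\cap B_\eps)}{(1-\theta)\eps}.
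\]
The last term is $o(\eps^{d-1})$ by Step 1. By \Hyp4 and \eqref{eq:density}, both $\F(u,S_\eps)$ and $\F(v,S_\eps)$ are at most $\beta(1-\theta^{d-1})\omega_{d-1}\eps^{d-1}+o(\eps^{d-1})$. Therefore,
\[
\mbar(v,x_0)\le\kappa\,\theta^{d-1}\,\mbar(u,x_0)+(\kappa+1)\beta(1-\theta^{d-1}),
\]
and we let $\theta\to1$.
\end{proof}

\section{$\Gamma$-convergence for functionals on $PR(\Omega)$}\label{sec:gamma}

Let $(\F_n)_n$ be as in Theorem \ref{th:gamma}. By Lemma \ref{lem:relabel}, every $\F_n$ satisfies \Hstar. For $u\in PR(\Omega)$ and $A\in\mathcal A(\Omega)$ we set
\[
\F'(u,A)=\inf\liminf_{n\to\infty}\F_n(u_n,A),\qquad\F''(u,A)=\inf\limsup_{n\to\infty}\F_n(u_n,A),
\]
where the infima run over all sequences in $PR(\Omega)$ converging to $u$ in measure on $A$. By \Hyp3, $\F_n(\cdot,A)$ is a functional on the set of restrictions to $A$, which is a separable metric space for this convergence. The general theory \cite[Propositions 6.8 and 8.1, Theorem 8.5]{DM} then shows that the infima are attained, that $\F'(\cdot,A)$ and $\F''(\cdot,A)$ are lower semicontinuous, and that for fixed $A$ they coincide after passing to a subsequence.

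Directly from the definitions, $\F'$ and $\F''$ are nondecreasing in $A$, and $\F'$ is superadditive on disjoint open sets. The constant sequence shows that $\F''(u,A)\le\beta\Hd(J_u\cap A)$.

\begin{lemma}[Recovery sequences]\label{lem:recovery}
For all $u\in PR(\Omega)$ and $A\in\mathcal A(\Omega)$ there is a sequence $(u_n)_n\subset PR(\Omega)$ with
\[
\Ld(\{u_n\ne u\}\cap A)\to0\qquad\text{and}\qquad\limsup_{n\to\infty}\F_n(u_n,A)=\F''(u,A).
\]
\end{lemma}

\begin{proof}
Let $(v_n)_n$ attain the infimum defining $\F''(u,A)<\infty$. By \Hyp4, Lemma \ref{lem:round} applies to $(v_n)_n$. Put $u_n=T_nv_n$. Then \Hstar{} gives $\limsup_n\F_n(u_n,A)\le\F''(u,A)$, and the opposite inequality holds by definition.
\end{proof}

\begin{lemma}[Properties of the $\Gamma$-limsup]\label{lem:limsup}
For all $u\in PR(\Omega)$ and $A,B\in\mathcal A(\Omega)$:
\begin{itemize}
\item[(i)] $\F''(u,A)\ge\alpha\Hd(J_u\cap A)$;
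\item[(ii)] $\F''(u,A'\cup B)\le\F''(u,A)+\F''(u,B)$ for every open $A'\subset\subset A$;
\item[(iii)] $\F''(u,A)=\sup\{\F''(u,A'):A'\text{ open},\ A'\subset\subset A\}$;
\item[(iv)] $\F''$ satisfies \Hstar.
\end{itemize}
\end{lemma}

\begin{proof}
Let $(u_n)_n$ and $(v_n)_n$ be the sequences of Lemma \ref{lem:recovery} for $(u,A)$ and $(u,B)$.

(i) Write $u=\sum_jq_j\chi_{P_j}$ and $P_{j,n}=\{\hat u_n=q_j\}$. By \eqref{eq:labels}, $P_{j,n}\to P_j$ in measure on $A$. Lower semicontinuity of the perimeter, Fatou's lemma, and \eqref{eq:jump} give
\[
2\Hd(J_u\cap A)\le\liminf_{n\to\infty}\sum\nolimits_j\Hd(\partial^*P_{j,n}\cap A)\le2\liminf_{n\to\infty}\Hd(J_{u_n}\cap A).
\]
Now use \Hyp4 for $\F_n$.

(ii) We may assume $A'\ne\emptyset$. Join $u_n$ and $v_n$ by Lemma \ref{lem:cut}, applied to $\F_n$. At each point of $A'\cup B$, the resulting function $w_n$ equals either $u_n$, and then the point lies in $A$, or $v_n$, and then the point lies in $B$. Hence $w_n\to u$ in measure on $A'\cup B$. Since $\Ld(\{u_n\ne v_n\}\cap A\cap B)\to0$, the estimate of Lemma \ref{lem:cut} gives (ii).

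(iii) Given $\eta>0$, choose a compact set $K\subset A$ with $\Hd(J_u\cap(A\setminus K))<\eta$, and open sets with $K\subset A''\subset\subset A'\subset\subset A$. As $A=A''\cup(A\setminus K)$, (ii) yields
\[
\F''(u,A)\le\F''(u,A')+\F''(u,A\setminus K)\le\F''(u,A')+\beta\eta.
\]

(iv) Let $\osc(T,A)<\infty$. By \eqref{eq:contraction}, $Tu_n\to Tu$ in measure on $A$. Thus \Hstar{} for $\F_n$ gives
\[
\F''(Tu,A)\le\limsup_{n\to\infty}\F_n(Tu_n,A)\le\big(1+\alpha^{-1}\sigma(\osc(T,A))\big)\F''(u,A).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:gamma}]
Let $\mathcal D$ be the countable family of finite unions of balls in $\Omega$ with rational centers and radii. By a diagonal argument, we pass to a subsequence for which $\F'(\cdot,D)=\F''(\cdot,D)$ for all $D\in\mathcal D$. Whenever $A'\subset\subset A$, there is $D\in\mathcal D$ with $A'\subset D\subset A$, and so
\[
\F''(u,A')\le\F''(u,D)=\F'(u,D)\le\F'(u,A).
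\]
By Lemma \ref{lem:limsup}(iii), the $\Gamma$-limit $\F:=\F'=\F''$ exists on every open set.

The set function $\F(u,\cdot)$ vanishes on $\emptyset$ and is nondecreasing, superadditive on disjoint sets, and inner regular. It is also subadditive. Indeed, an open set $U\subset\subset A\cup B$ is contained in $A'\cup B$, where $A'\subset\subset A$ is a neighborhood of the compact set $\overline U\setminus B$, and we can apply Lemma \ref{lem:limsup}(ii),(iii). By the De Giorgi--Letta theorem \cite[Theorem 14.23]{DM}, a set function with these properties extends to a Borel measure. This gives \Hyp1. The bounds in \Hyp4 hold on open sets, and hence on Borel sets by outer regularity. Conditions \Hyp2 and \Hyp3 hold because $\F(\cdot,A)$ is a $\Gamma$-limit for convergence in measure on $A$. Finally, \Hstar{} is Lemma \ref{lem:limsup}(iv). Proposition \ref{prop:rep} now yields \Hyp5 and the representation \eqref{eq:rep}--\eqref{eq:cell}.
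\end{proof}

\section{An example}\label{sec:example}

We show that \eqref{eq:minima} does not follow from the other hypotheses, so that Theorem \ref{th:gamma} covers sequences to which the representation in \cite[Theorem 2.3]{FS} does not apply. Let $d=2$ and $B_\eps=B_\eps(0)\subset\subset\Omega$. Let $g_n$ be equal to $2$ on $[0,n]$, equal to $1$ on $[n+1,\infty)$, and affine in between. The functionals
\[
\F_n(u,B)=\int_{J_u\cap B}g_n(|[u]|)\,{\rm d}\mathcal H^1
\]
satisfy the hypotheses of Theorem \ref{th:gamma} with $\alpha=\frac12$, $\beta=2$, and $\sigma(t)=\min\{t,1\}$.

\textbf{The $\Gamma$-limit:} Let $\F$ be the $\Gamma$-limit along any subsequence given by the theorem, and take $u_n$ and $P_{j,n}$ as in the proof of Lemma \ref{lem:limsup}(i). For fixed $N$ and large $n$,
\[
\sum\nolimits_{j\le N}\mathcal H^1(\partial^*P_{j,n}\cap A)\le\F_n(u_n,A).
\]
Indeed, an interface counted twice on the left has jump height at most $\max_{i,j\le N}\|q_i-q_j\|\le n$, and therefore energy density $2$. Letting $n\to\infty$ and then $N\to\infty$, we get $\F(u,A)\ge2\mathcal H^1(J_u\cap A)$. Equality holds by \Hyp4.

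\textbf{The minima:} Let $a_1,a_2,a_3$ be unit vectors at mutual angles $2\pi/3$, and let $u(x)=Q_0x+a_i$ on the sector of opening $2\pi/3$ bisected by $a_i$. We bound $\m_\F(u,B_\eps)$ from below by a paired calibration in the sense of \cite{LM}. Given a competitor $v$, let $\phi=a_i/\sqrt3$ where $v$ has the label $x\mapsto Q_0x+a_i$, $i=1,2,3$, and $\phi=0$ elsewhere. The field $\phi$ jumps only on $J_v$, and by at most $1$. The divergence theorem gives
\[
\mathcal H^1(J_v\cap B_\eps)\ge\int_{\partial B_\eps}\langle\phi,x/|x|\rangle\,{\rm d}\mathcal H^1=3\eps,
\]
so $\m_\F(u,B_\eps)\ge6\eps$. On the other hand, for $r<\eps'<\eps$ consider the triangle whose vertices lie on the three rays of $J_u$ at distance $r$ from the origin. Replacing $u$ by $Q_0x+(n+2)a_1$ on this triangle gives a competitor in $B_{\eps'}$ with $\F_n$-energy $3\sqrt3\,r+6(\eps'-r)$. Letting $r\to\eps'$, we find $\m_{\F_n}(u,B_{\eps'})\le3\sqrt3\,\eps'$. Since $3\sqrt3<6$, the second inequality in \eqref{eq:minima} fails.

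\end{document}
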